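\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Thy}{\mathrm{Th}}
\newcommand{\Cmd}{\mathrm{Cmd}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\Cosem}{\mathrm{Cosem}}
\newcommand{\Costr}{\mathrm{Costr}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Sol}{\mathrm{Sol}}
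\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\coh}{\frown}
\newcommand{\bef}{\triangleleft}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\unrd}{\mathsf{unread}}
\newcommand{\get}{\mathsf{get}}

\begin{document}
\title[Costructure and cosemantics with recursion]{Costructure and cosemantics with recursion:\\ comodels and coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner's costructure--cosemantics adjunction relates monads on $\Set$, seen as computational effects, to the comonads which classify their comodels. Its fixpoints correspond to small categories. He left open what happens in the presence of recursion. We settle this for all theories enriched in $\omega$-cpos whose arities are sets, with comodels taken in pointed $\omega$-cpos and strict maps.

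The answer is governed by Girard's coherence spaces. Every such theory has an ordered coherence space of \emph{runs}. Its cofree comodels consist of labelled cliques of runs, and the natural operations on its comodels are labelled anticliques. The resulting adjunction is idempotent, and its fixpoints are the comonoids for the ``before'' connective, among which are the small categories. In contrast with the known adjunctions over sets and locales, the theories of input, of output and of a lazy stack are recovered exactly from their comodels. For operations of arity at least two which commute along the edges of a graph, all natural operations are definable by recursion if and only if the graph has no triangle. Finally, we show that idempotency fails once a five-element poset is allowed as an arity.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Following Moggi~\cite{Moggi}, a computational effect is described by a monad, and following Plotkin and Power~\cite{PlotkinPower}, this monad is generated by operations and equations. The environment in which an effectful program runs is described by a dual notion. A \emph{comodel} of a monad $\sT$ is a set $S$ of states with a function $\dbr t\colon S\to A\times S$ for each computation $t\in T(A)$, compatibly with substitution. This function runs $t$ from a given state to obtain a value and a new state. Power and Shkaravska~\cite{PowerShkaravska} observed that comodels are the coalgebras for a comonad. They asked which comonads arise in this way, and how they are related to the monads they come from.

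Garner~\cite{Garner} answered these questions for accessible monads on $\Set$. The passage from monad to comonad, called \emph{cosemantics}, has a left adjoint \emph{costructure}, which sends a comonad to the monad of natural operations on its coalgebras. This adjunction is idempotent, and its fixpoints correspond to small categories. In particular, each monad has a \emph{behaviour category} whose set-valued functors are its comodels.

Two things are missing from this picture. The first is recursion, which~\cite{Garner} poses as the next problem. It calls for theories enriched in domains, and for environments in which a computation may diverge; over $\Set$, a theory with a divergent computation has only the empty comodel. The second is that the fixpoints may be far from the effects we began with. For example, the natural operations on comodels of the theory of input include an oracle which returns all future input without consuming any of it. Garner, Renata and Wu~\cite{GRW} recently weakened this oracle by topologising the behaviour category, so obtaining a Stone duality for monads. Their fixpoints are still \emph{prescient}: for each computation there is another which predicts its result while leaving the state unchanged. So the theory of input is not among them. They too leave non-termination for future work.

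In this paper we solve the first problem, and find that the solution goes a long way towards the second. We work with \emph{continuous theories}: monads on $\Set$ whose sets of computations are pointed $\omega$-cpos, with continuous substitution. These include the discrete enriched theories with divergence which Hyland and Power~\cite{HylandPower} proposed for combining effects with recursion. We take comodels in the category $\Dom$ of pointed $\omega$-cpos and strict continuous maps, and obtain an adjunction
\begin{equation}\label{eq:adj}
\Costr\colon \Cmd(\Dom)\ \rightleftarrows\ \Thy^\op\ \colon\Cosem
\end{equation}
between all comonads on $\Dom$ and all continuous theories. No accessibility hypothesis is needed.

A small example shows why this adjunction behaves differently from its predecessors. Let $s$ be a state from which reading gives the value $v$ and a new state $s'$, from which reading diverges. A strict homomorphism may send $s'$ to $\bot$, and it then sends $s$ to a state from which reading diverges at once. This state does not depend on $v$. So a natural operation cannot report $v$ while remaining at $s$: to learn $v$, it has to consume it.

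The structure which accounts for this in general is that of a \emph{coherence predomain}. This is an $\omega$-cpo $C$ with a reflexive and symmetric relation $\coh$ such that any two related points lie in a Scott-open clique. When the order is discrete, it is a coherence space in the sense of Girard~\cite{Girard}. We think of the points of $C$ as terminating runs of programs, two runs being coherent when a single state can perform them both. Our first main result (Theorem~\ref{thm:cosem}) says that environments are cliques and programs are anticliques.

\begin{Thm*}
Each continuous theory $\sT$ has a coherence predomain of runs $C$ with the following properties. The $\sT$-comodels are the coalgebras for a comonad with underlying functor
\[
Q_C(X)=\{\,\varphi\colon C\to X\text{ continuous}: \{r:\varphi(r)\neq\bot\}\text{ is a clique}\,\}\,,
\]
and the natural $A$-ary operations on $\sT$-comodels are the anticliques of $C$ labelled by elements of $A$.
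\end{Thm*}

Running a program in an environment amounts to intersecting an anticlique with a clique, and the two meet in at most one point. We will see that composition of the functors $Q_C$ corresponds to an ordered form of the ``before'' connective $\bef$ of Retor\'e~\cite{Retore} and Reddy~\cite{ReddyLLMS}. A comonad structure on $Q_C$ is therefore a $\bef$-comonoid structure on $C$. Borrowing a name from~\cite{Reddy}, we call such a comonoid an \emph{object space}. Every small category gives an example. Our second main result (Theorem~\ref{thm:idem}) answers the questions of Power and Shkaravska in the presence of recursion.

\begin{Thm*}
The adjunction~\eqref{eq:adj} is idempotent, and its categories of fixpoints are equivalent to the category of object spaces. The fixpoints are the comonads of labelled cliques on one side, and the theories of labelled anticliques on the other.
\end{Thm*}

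We then ask when a theory is recovered from its comodels. Our third main result (Theorems~\ref{thm:triangle} and~\ref{thm:stack}) shows that this happens for several basic effects, and locates an obstruction which has nothing to do with prescience.

\begin{Thm*}
The free theory on any signature of strict operations is a fixpoint, and so is the theory of a lazy stack. If operations of arity at least two are required to commute along the edges of a graph, then every natural operation is definable by recursion if and only if the graph has no triangle.
\end{Thm*}

These results have two limits. An observation which always terminates and leaves no trace on the state still gives rise to an oracle (Remark~\ref{rk:oracle}); this is the case which the topology of~\cite{GRW} addresses. Moreover, the arities of our operations are sets. This restriction cannot be removed, since idempotency fails for a theory with one non-discrete finite arity (Proposition~\ref{prop:counter}).

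Several of the ideas we use come from elsewhere. Our overall plan follows~\cite{Garner}, and the two adjoints in~\eqref{eq:adj} are of the same kind as the duals and Sweedler duals of~\cite{KRU,MRU}. That strictness prevents a program from rolling back the state is an insight of O'Hearn and Reynolds~\cite{OHearnReynolds}. Their description of certain Algol types by resumptions is the closest precedent for our result on free theories, and the link between linear state and comodels is developed in~\cite{MogelbergStaton}. Reddy~\cite{Reddy} modelled stateful objects by coherence spaces with a compatible monoid structure, and~\cite{Layered} relates his model to effect signatures. In those works coherence spaces are chosen as a model. Here they are derived from an arbitrary theory, and are shown to be exactly what its comodels retain. The operation which arises from a triangle is Berry's stable but non-sequential function~\cite{Berry}.

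The paper is organised as follows. Section~\ref{sec:theories} sets up continuous theories and their comodels. Section~\ref{sec:coh} introduces coherence predomains, object spaces, and the associated monads and comonads. We construct the adjunction in Section~\ref{sec:adj}, calculate cosemantics in Section~\ref{sec:cosem}, and prove idempotency and calculate costructure in Section~\ref{sec:idem}. Section~\ref{sec:examples} contains the definability results, and Section~\ref{sec:arities} the counterexample for non-discrete arities.

\section{Continuous theories and their comodels}
\label{sec:theories}

\subsection{Domains}
A \emph{predomain} is a poset with joins of $\omega$-chains, and a map is \emph{continuous} if it is monotone and preserves these joins. We regard sets as discrete predomains. The category of predomains is cartesian closed and cocomplete, being in fact locally countably presentable~\cite{HPP}; we write $[P,X]$ for its internal hom. A subset of a predomain is \emph{open} if it is upward closed and meets every chain whose join it contains. An open subset is itself a predomain.

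A \emph{domain} is a predomain with a least element $\bot$, and $\Dom$ is the category of domains and strict continuous maps. We write $P_\bot$ for a predomain $P$ with a new least element, and $\mathbb O$ for $1_\bot$. The \emph{support} of a continuous map $\varphi\colon P\to X$ into a domain is the open set $\supp\varphi=\{p:\varphi(p)\ne\bot\}$. A continuous map from an open subset of $P$ into $X$ remains continuous when we \emph{extend it by $\bot$} to all of $P$.

\begin{Not}
A family $(x_a)_{a\in A}$ in a domain $X$ is \emph{exclusive} if $x_a\neq\bot$ for at most one $a$. Its \emph{sum} $\sum_a x_a$ is that member, or $\bot$ if there is none. The exclusive families form a domain $A\cdot X\subseteq X^A$, which is the $A$-fold copower of $X$ in $\Dom$. We write $(a,x)$ for the family with $x$ in place $a$ and $\bot$ elsewhere. Sums are continuous, and are preserved by strict maps.
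\end{Not}

\subsection{Continuous theories}
As in~\cite{Garner}, we write the unit of a monad on $\Set$ as an inclusion of variables $A\to T(A)$, and its Kleisli extension as a substitution $t(u)\in T(B)$, for $t\in T(A)$ and $u\in T(B)^A$.

\begin{Defn}[Continuous theory]
A \emph{continuous theory} is a monad $\sT$ on $\Set$ with a domain structure on each $T(A)$, such that substitution $T(A)\times T(B)^A\to T(B)$ is continuous and $\bot(u)=\bot$. A morphism of continuous theories is a monad morphism with strict continuous components. We write $\Thy$ for the resulting category.
\end{Defn}

A signature $\Sigma$ is a set of operations $\sigma$, each with a set $|\sigma|$ as its arity. Together with a set of inequations between terms built from $\Sigma$ and $\bot$, it \emph{presents} a continuous theory in the standard way~\cite{ADJ,HylandPower}. Here $T(A)$ is the free domain on $A$ with continuous operations satisfying the inequations. It is generated from the variables and $\bot$ by operations and joins of chains. A morphism out of $\sT$ is the same as an interpretation of the operations which satisfies the inequations.

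A possibly infinite $\Sigma$-tree with leaves in $A+\{\bot\}$ denotes an element of $T(A)$, namely the join of its finite-depth truncations, and this assignment is continuous in the tree. Such trees are the unfoldings of systems of recursive definitions.

\begin{Ex}[Strict operations]\label{ex:free}
The \emph{free strict theory} on $\Sigma$ is presented by the equations $\sigma(\lambda i.\,\bot)=\bot$ for $\sigma\in\Sigma$. One $V$-ary operation $\rd$ gives the theory of $V$-valued input, and a $V$-indexed family of unary operations gives the theory of $V$-valued output.
\end{Ex}

\begin{Ex}[Lazy stack]\label{ex:stack}
The theory of a \emph{lazy $V$-valued stack} has a $V$-ary operation $\rd$ and unary operations $\unrd_v$ for $v\in V$, subject to
\[
\unrd_v(\rd(\lambda w.\,x_w))=x_v\qquad\text{and}\qquad \rd(\lambda v.\,\unrd_v(x))\leqslant x\,.
\]
This is the theory of reversible input of~\cite[\S8.1]{Garner}, with its second equation weakened because reading may diverge.
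\end{Ex}

\subsection{Comodels}

\begin{Defn}[Comodel]
A \emph{comodel} of a continuous theory $\sT$ is a domain $S$ with a strict continuous map $\dbr t\colon S\to A\cdot S$ for each $t\in T(A)$. We require that $t\mapsto\dbr t$ be strict and continuous for the pointwise order, and that
\[
\dbr a(s)=(a,s)\qquad\text{and}\qquad \dbr{t(u)}(s)=\dbr{u_a}(s')\ \text{ whenever }\dbr t(s)=(a,s')\,,
\]
with $\dbr{t(u)}(s)=\bot$ if $\dbr t(s)=\bot$. A \emph{homomorphism} is a strict continuous map commuting with each $\dbr t$.
\end{Defn}

A comodel structure on $S$ is thus a morphism from $\sT$ to the continuous theory $A\mapsto\Dom(S,A\cdot S)$. So for a presented theory, it amounts to maps $\dbr\sigma\colon S\to|\sigma|\cdot S$ satisfying the inequations. Note that a homomorphism may send a proper state to $\bot$.

\begin{Not}
The \emph{commands} of $\sT$ form a monoid $M=T(1)$, with product $mn=m(n)$ and unit the variable $1$. For $t\in T(A)$ and $a\in A$, we obtain the command $t|_a$ from $t$ by substituting $1$ for $a$ and $\bot$ for all other variables.
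\end{Not}

\begin{Lemma}\label{lem:action}
A $\sT$-comodel structure on $S$ is the same as a continuous right action $S\times M\to S$, strict in $S$, such that
\begin{equation}\label{eq:action}
\textstyle (s\cdot t|_a u_a)_{a\in A}\text{ is exclusive, and }\ s\cdot t(u)=\sum_a s\cdot t|_a u_a
\end{equation}
for all $s\in S$, $t\in T(A)$ and $u\in M^A$. The homomorphisms are the equivariant maps in $\Dom$.
\end{Lemma}
\begin{proof}
Given a comodel, put $s\cdot m=\dbr m(s)$. By the substitution axiom, the $a$th member of $\dbr t(s)$ is $s\cdot t|_a$, and~\eqref{eq:action} is then the substitution axiom for $t(u)$.

Conversely, given an action, put $\dbr t(s)=(s\cdot t|_a)_{a\in A}$. This is exclusive by~\eqref{eq:action}, strict in $s$, and continuous in $s$ and $t$. Taking $t=\bot\in T(\emptyset)$ in~\eqref{eq:action} gives $s\cdot\bot=\bot$, so that $\dbr\bot=\bot$ and $\dbr a(s)=(a,s)$. For $u\in T(B)^A$ we have $t(u)|_b=t(\lambda a.\,u_a|_b)$. So the $b$th member of $\dbr{t(u)}(s)$ is $\sum_a s\cdot t|_a\cdot u_a|_b$, which is the substitution axiom. The two constructions are mutually inverse, and the claim about homomorphisms follows from the formula for $\dbr t$.
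\end{proof}

\subsection{Natural operations}

\begin{Defn}[Natural operation]
Let $\sQ$ be a comonad on $\Dom$. An \emph{$A$-ary natural operation} on $\sQ$-coalgebras is a family of strict continuous maps $S\to A\cdot S$, natural in the coalgebra $S$. We write $Q^\ast(A)$ for the collection of these, ordered pointwise.
\end{Defn}

\begin{Lemma}\label{lem:natop}
$Q^\ast(A)$ is order-isomorphic to the collection of natural transformations $Q\Rightarrow A\cdot\id$, and is a set. Under composition of operations, the $Q^\ast(A)$ form a continuous theory $\sQ^\ast$.
\end{Lemma}
\begin{proof}
A transformation $\alpha$ gives the operation $\alpha_S\circ\xi$ on each coalgebra $\xi\colon S\to QS$. An operation gives a transformation by evaluating at $QX$ and applying the counit. By cofreeness, these monotone assignments are mutually inverse.

If $x\nleqslant y$ in a domain $X$, then $\{z:z\nleqslant y\}$ is an open set containing $x$ but neither $y$ nor $\bot$. So the maps $\chi\colon X\to\mathbb O$ in $\Dom$ are jointly injective, and hence so are the maps $A\cdot\chi$. Thus $\alpha$ is determined by its component at $\mathbb O$, and $Q^\ast(A)$ is a set. Finally, the constant map $\bot$ is natural, pointwise joins of chains of natural operations are natural, and composition in $\Dom$ is continuous and strict.
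\end{proof}

\section{Coherence monads and comonads}
\label{sec:coh}

In this section we describe the monads and comonads which will turn out to be the fixpoints. They take the place of the presheaf monads and comonads of~\cite{Garner}.

\subsection{Cliques and anticliques}

\begin{Defn}[Coherence predomain]
Given a reflexive and symmetric relation $\coh$ on a predomain $C$, called \emph{coherence}, a \emph{clique} is a set of pairwise coherent points. We call $(C,\coh)$ a \emph{coherence predomain} if any two coherent points lie in a common open clique. Its \emph{clique functor} $Q_C\colon\Dom\to\Dom$ is the subfunctor of $[C,\thg]$ given by
\[
Q_C(X)=\{\,\varphi\in[C,X]:\supp\varphi\text{ is a clique}\,\}\,.
\]
\end{Defn}

This is well defined, since the union of a chain of cliques is a clique, and since composing with a strict map can only shrink the support.

\begin{Defn}[Labelled anticlique]
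An \emph{$A$-labelled anticlique} in $C$ is a set $\gamma\subseteq C\times A$ in which any two elements with coherent first components are equal. We write $\Ac_C(A)$ for the set of these, and put $\gamma\leqslant\gamma'$ if for each $(r,a)\in\gamma$ there is $(r',a)\in\gamma'$ with $r\leqslant r'$. When $A=1$ we omit the labels and speak of \emph{anticliques}.

For $\varphi\in Q_C(X)$, at most one $(r,a)\in\gamma$ has $r\in\supp\varphi$. We define $\spn{\gamma,\varphi}\in A\cdot X$ to be $(a,\varphi(r))$ if there is one, and $\bot$ otherwise.
\end{Defn}

For an open clique $U$, let $g_U\in Q_C(U_\bot)$ be the identity of $U$ extended by $\bot$. Any $\varphi\in Q_C(X)$ with support in $U$ is the image of $g_U$ under the strict map $U_\bot\to X$ which agrees with $\varphi$ on $U$.

\begin{Prop}\label{prop:anticlique}
The assignment $\gamma\mapsto\spn{\gamma,\thg}$ is an order-isomorphism from $\Ac_C(A)$ to the domain of natural transformations $Q_C\Rightarrow A\cdot\id$.
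\end{Prop}
\begin{proof}
The map $\spn{\gamma,\thg}$ is clearly strict, monotone and natural. It is continuous because a point in the support of the join of a chain lies in the support of some member. For $r$ in an open clique $U$, we have $\spn{\gamma,g_U}=(a,r)$ just when $(r,a)\in\gamma$. Since every point lies in an open clique, our assignment is injective and reflects the order. It preserves the order because each $\varphi$ is monotone.

Now let $\alpha\colon Q_C\Rightarrow A\cdot\id$, and put
\[
\gamma=\{(r,a):\alpha(g_U)=(a,r)\text{ for some open clique }U\ni r\}\,.
\]
If $V\subseteq U$ are open cliques, then the map $U_\bot\to V_\bot$ which fixes $V$ and sends the rest to $\bot$ takes $g_U$ to $g_V$. So for $r\in V$, naturality gives $\alpha(g_U)=(a,r)$ if and only if $\alpha(g_V)=(a,r)$. Applying this to intersections, we find that if $(r,a)\in\gamma$ then $\alpha(g_U)=(a,r)$ for \emph{every} open clique $U\ni r$. As coherent points share an open clique, $\gamma$ is a labelled anticlique. Finally, $\alpha$ and $\spn{\gamma,\thg}$ agree on each $g_U$, and hence everywhere.
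\end{proof}

\begin{Rk}\label{rk:unique}
It follows that $Q_C$ determines $C$. The points of $C$, with their order, are those transformations $Q_C\Rightarrow\id$ other than $\bot$ whose lifts along the sum $2\cdot\id\Rightarrow\id$ all factor through a summand. Two points are incoherent just when they are the two components of a transformation $Q_C\Rightarrow2\cdot\id$.
\end{Rk}

\subsection{Linear maps and the before connective}

\begin{Defn}[Linear map]
A \emph{linear map} $C\to D$ between coherence predomains is a continuous function $f\colon D\to\Ac_C(1)$ such that, whenever $c\in f(d)$ and $c'\in f(d')$ are coherent, so are $d$ and $d'$.
\end{Defn}

For discrete $C$ and $D$, these are Girard's linear maps.

\begin{Prop}\label{prop:linear}
Natural transformations $\alpha\colon Q_C\Rightarrow Q_D$ correspond bijectively to linear maps $f\colon C\to D$, via $\alpha(\varphi)(d)=\spn{f(d),\varphi}$.
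\end{Prop}
\begin{proof}
Given $\alpha$, each $\varphi\mapsto\alpha(\varphi)(d)$ is a transformation $Q_C\Rightarrow\id$ which depends continuously on $d$. So Proposition~\ref{prop:anticlique} gives a unique continuous $f$ satisfying the formula. If $c\in f(d)$ and $c'\in f(d')$ lie in an open clique $U$, then $d$ and $d'$ lie in the clique $\supp\alpha(g_U)$.

Conversely, given $f$, the formula is continuous in $\varphi$ and $d$, and natural in $X$. If $d,d'\in\supp\alpha(\varphi)$, then $f(d)$ and $f(d')$ both meet the clique $\supp\varphi$, so that $d\coh d'$.
\end{proof}

Coherence predomains and linear maps thus form a category $\Coh$ which embeds fully into the endofunctors of $\Dom$. The one-point space gives the identity functor. We next show that the image is closed under composition.

\begin{Defn}[Before]
For coherence predomains $C$ and $D$, we write $C\bef D$ for the predomain $C\times D$ in which $(c,d)\coh(c',d')$ just when $c\coh c'$, and either $d\coh d'$ or else $c$ and $c'$ have disjoint open neighbourhoods.
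\end{Defn}

When $C$ is discrete, the last alternative says that $c\ne c'$, and we recover the connective of~\cite{Retore,ReddyLLMS}.

\begin{Prop}\label{prop:before}
$C\bef D$ is a coherence predomain, and currying gives an isomorphism $Q_{C\bef D}\cong Q_CQ_D$.
\end{Prop}
\begin{proof}
Let $(c,d)\coh(c',d')$, and let $U$ be an open clique containing $c$ and $c'$. If $d$ and $d'$ lie in an open clique $V$, then $U\times V$ is an open clique containing both pairs. Otherwise, take disjoint open neighbourhoods $U_1,U_2\subseteq U$ of $c,c'$, and open cliques $V_1\ni d$ and $V_2\ni d'$. Then $(U_1\times V_1)\cup(U_2\times V_2)$ will do.

An element of $Q_CQ_D(X)$ is a continuous map $C\times D\to X$ whose support $W$ has two properties: its projection to $C$ is a clique, and so is each slice $\{d:(c,d)\in W\}$. A clique of $C\bef D$ clearly has these properties. Conversely, suppose an open set $W$ has them, and contains $(c,d)$ and $(c',d')$ with $d$ and $d'$ incoherent. Then $\{x:(x,d)\in W\}$ and $\{x:(x,d')\in W\}$ are disjoint open neighbourhoods of $c$ and $c'$. So $W$ is a clique.
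\end{proof}

Thus $\bef$ underlies a monoidal structure on $\Coh$, for which $C\mapsto Q_C$ is strong monoidal.

\subsection{Object spaces}

\begin{Defn}[Object space]\label{def:obj}
An \emph{object space} is a coherence predomain $C$ with an anticlique $I$ and a continuous map $C\times C\to\Ac_C(1)$, written $(r,s)\mapsto rs$, such that:
\begin{enumerate}[(i)]
\item if $x\in rs$ and $x'\in r's'$ are coherent, then $(r,s)\coh(r',s')$ in $C\bef C$;
\item $Ir=\{r\}=rI$ and $(rs)v=r(sv)$ for all $r,s,v\in C$, where the product is extended to sets of points by taking unions.
\end{enumerate}
\end{Defn}

\begin{Prop}\label{prop:obj}
Comonad structures on $Q_C$, or equally $\bef$-comonoid structures on $C$, correspond bijectively to object space structures on $C$, via
\[
\varepsilon(\varphi)=\spn{I,\varphi}\qquad\text{and}\qquad\delta(\varphi)(r)(s)=\spn{rs,\varphi}\,.
\]
\end{Prop}
\begin{proof}
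By Propositions~\ref{prop:anticlique}, \ref{prop:linear} and~\ref{prop:before}, these formulae put pairs of natural transformations $\varepsilon,\delta$ in bijection with data satisfying (i). By (i), the product $\gamma\gamma'$ of two anticliques is an anticlique, and
\begin{equation}\label{eq:product}
\spn{\gamma',\spn{\gamma,\delta\varphi}}=\spn{\gamma\gamma',\varphi}\,.
\end{equation}
So the counit laws say that $\spn{Ir,\varphi}=\varphi(r)=\spn{rI,\varphi}$, and coassociativity says that $\spn{(rs)v,\varphi}=\spn{r(sv),\varphi}$. By Proposition~\ref{prop:anticlique} these are equivalent to (ii).
\end{proof}

We write $\Obj$ for the category of object spaces and linear comonoid morphisms.

\begin{Defn}[Coherence monad and comonad]
The \emph{coherence comonad} $\sQ_C$ of an object space $C$ is the comonad just described. Its \emph{coherence theory} is $\sT_C=(\sQ_C)^\ast$. We use the same names for anything isomorphic to one of these.
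\end{Defn}

By Lemma~\ref{lem:natop}, Proposition~\ref{prop:anticlique} and~\eqref{eq:product}, we have $T_C(A)=\Ac_C(A)$. The variable $a$ is $I\times\{a\}$, and substitution is given by
\begin{equation}\label{eq:subst}
t(u)=\{\,(x,b):(r,a)\in t,\ (s,b)\in u_a,\ x\in rs\,\}\,.
\end{equation}
In particular, $t|_a$ is the set of points which $t$ labels by $a$.

\begin{Ex}[Categories]\label{ex:cat}
The arrows of a small category $\mathbb B$ form a discrete object space, in which two arrows are coherent when they have the same domain. The anticlique $I$ consists of the identities, and the product of $f$ and $g$ is $\{g\circ f\}$ if this is defined, and empty otherwise. Writing $\mathbb B_b$ for the set of arrows with domain $b$, we have $T_C(A)=\prod_b(\mathbb B_b\times A)_\bot$. This is the presheaf monad of~\cite{Garner} with divergence added. For the codiscrete category on $V$, it is the theory $((V\times A)_\bot)^V$ of partial state transformers.
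\end{Ex}

\begin{Ex}[Continuous monoids]
A monoid $N$ in predomains is an object space in which all points are coherent. Here $Q_N(X)=[N,X]$ and $T_N(A)=(N\times A)_\bot$.
\end{Ex}

\section{The costructure--cosemantics adjunction}
\label{sec:adj}

We now construct~\eqref{eq:adj}, starting from a direct description of the cofree comodels.

\begin{Defn}[Behaviour]\label{def:behaviour}
Let $\sT$ be a continuous theory with monoid of commands $M$, and let $X$ be a domain. An \emph{$X$-valued behaviour} is a continuous map $\varphi\colon M\to X$ such that, for all $t\in T(A)$ and $u\in M^A$, the family $(\varphi(t|_au_a))_{a\in A}$ is exclusive with sum $\varphi(t(u))$. We write $Q_\sT(X)\subseteq[M,X]$ for the domain of these.
\end{Defn}

\begin{Prop}\label{prop:cofree}
The comonad structure on $[M,\thg]$ given by $\varepsilon(\varphi)=\varphi(1)$ and $\delta(\varphi)(m)(n)=\varphi(mn)$ restricts to $Q_\sT$. The category of coalgebras for the resulting comonad $\sQ_\sT$ is isomorphic, over $\Dom$, to the category of $\sT$-comodels.
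\end{Prop}
\begin{proof}
Behaviours are preserved by strict continuous maps, so $Q_\sT$ is a subfunctor. Let $\varphi$ be a behaviour. Since $m(t)|_a=m\,t|_a$, each $\varphi(m\thg)$ is again a behaviour. We claim that $m\mapsto\varphi(m\thg)$ is a $Q_\sT(X)$-valued behaviour. If $\varphi(t|_au_an)$ and $\varphi(t|_bu_bn')$ were both different from $\bot$, with $a\ne b$, then exclusivity would fail for $\varphi$ at any family with $u_an$ in place $a$ and $u_bn'$ in place $b$. The sum condition can be checked at each $n$, where it holds because $t(u)n=t(\lambda a.\,u_an)$. So $\delta$ restricts.

A coalgebra for $[M,\thg]$ is a continuous action on a domain $S$, strict in $S$. It is a $\sQ_\sT$-coalgebra just when each map $m\mapsto s\cdot m$ is a behaviour, and this is condition~\eqref{eq:action}.
\end{proof}

\begin{Prop}\label{prop:adj}
The assignments $\Costr(\sQ)=\sQ^\ast$ and $\Cosem(\sT)=\sQ_\sT$ underlie an adjunction $\Costr\dashv\Cosem$ as in~\eqref{eq:adj}. Its unit sends $q\in Q(X)$ to the behaviour $m\mapsto m_X(q)$, where commands of $\sQ^\ast$ are viewed as transformations $Q\Rightarrow\id$.
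\end{Prop}
\begin{proof}
Comonad morphisms $\sQ\to\sQ_\sT$ correspond to functors over $\Dom$ from $\sQ$-coalgebras to $\sQ_\sT$-coalgebras. By Proposition~\ref{prop:cofree}, such a functor equips each $\sQ$-coalgebra with a $\sT$-comodel structure, in such a way that coalgebra maps are homomorphisms. This is exactly a morphism of continuous theories $\sT\to\sQ^\ast$, and the correspondence is natural. The comonad morphism belonging to a functor is found by applying the functor to the cofree coalgebra $Q(X)$ and composing with the counit. It therefore sends $q$ to $m\mapsto\varepsilon(q\cdot m)$, and for the identity of $\sQ^\ast$ this is $m\mapsto m_X(q)$.
\end{proof}

\section{Calculating the cosemantics functor}
\label{sec:cosem}

\subsection{Constraints}
The functor $Q_\sT$ is cut out of $[M,\thg]$ by conditions of one simple kind. In this section we show that any collection of such conditions presents a coherence predomain.

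\begin{Defn}[Constraint]
A \emph{constraint} on a predomain $P$ is an element $p$ together with a family $(p_i)_{i\in J}$ in $P$. A continuous map $\varphi\colon P\to X$ into a domain \emph{satisfies} it if $(\varphi(p_i))_{i\in J}$ is exclusive with sum $\varphi(p)$.
\end{Defn}

Fix a predomain $P$ and a class of constraints on it. We call a continuous map satisfying all of them a \emph{solution}, and write $\Sol(X)\subseteq[P,X]$ for the domain of solutions. We call an open set $U\subseteq P$ \emph{admissible} if its characteristic map $P\to\mathbb O$ is a solution. This means that, for each constraint, at most one index $i$ has $p_i\in U$, and $p\in U$ just when there is such an index. The support of a solution is admissible, and so is any union of admissible subsets of an admissible set.

For admissible $U$, let $q_U\colon U\to F_U$ be the universal continuous map to a predomain such that $q_U(p)=q_U(p_i)$ for each constraint with $p_i\in U$. It exists because predomains have coequalisers. The predomain $F_U$ is the counterpart of the set of arrows with a given domain in the behaviour category of~\cite{Garner}.

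\begin{Lemma}\label{lem:local}
Let $U$ be admissible. Sending $f$ to the extension of $fq_U$ by $\bot$ gives an order-isomorphism, natural in the domain $X$, from $[F_U,X]$ to the solutions with support in $U$. In particular, $W\mapsto q_U^{-1}(W)$ is an order-isomorphism from the open subsets of $F_U$ to the admissible subsets of $U$.
\end{Lemma}
\begin{proof}
Let $\varphi\colon P\to X$ be continuous with support in $U$, and consider a constraint. If no $p_i$ lies in $U$, then neither does $p$, and the constraint holds. If $p_i\in U$, then $\varphi(p_j)=\bot$ for $j\neq i$, and the constraint says that $\varphi(p)=\varphi(p_i)$. The universal property of $q_U$ now gives the bijection, which is clearly monotone. If $fq_U\leqslant f'q_U$, then $(fq_U,f'q_U)$ is a map into the predomain $\{(x,y):x\leqslant y\}$. It factors through $q_U$, and by uniqueness the factorisation is $(f,f')$; so $f\leqslant f'$. For the last claim, take $X=\mathbb O$.
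\end{proof}

\begin{Lemma}\label{lem:open}
If $V\subseteq U$ are admissible, then the map $j_{VU}\colon F_V\to F_U$ induced by $q_U|_V$ is an isomorphism onto the open set $W$ with $q_U^{-1}(W)=V$.
\end{Lemma}
\begin{proof}
Since $q_U$ maps $V$ into the predomain $W$, we obtain $j\colon F_V\to W$. The extension of $q_V$ by $\bot$ is a solution with support $V$. By Lemma~\ref{lem:local} it comes from a map $F_U\to(F_V)_\bot$, whose support has inverse image $V$ and so is $W$. Let $k\colon W\to F_V$ be its restriction. Then $kjq_V=q_V$, so that $kj=1$. The extensions by $\bot$ of $jk$ and of $1_W$ are maps $F_U\to W_\bot$ which agree after composition with $q_U$, so that $jk=1$.
\end{proof}

\subsection{Gluing}
We now glue the $F_U$ along these open embeddings. For admissible $U$ and $U'$, let $U\wedge U'$ be the union of all admissible subsets of $U\cap U'$. It is admissible, though it may be smaller than $U\cap U'$.

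Relate $x\in F_U$ to $x'\in F_{U'}$ if they are the images of a single element of $F_V$ for some admissible $V\subseteq U\cap U'$; we may always take $V=U\wedge U'$. This relation is transitive. Indeed, suppose that $y\in F_V$ and $y'\in F_{V'}$ have the same image in $F_{U'}$. By Lemmas~\ref{lem:local} and~\ref{lem:open}, the intersection of the images of $F_V$ and $F_{V'}$ in $F_{U'}$ is the image of $F_{V''}$ for an admissible $V''\subseteq V\cap V'$. So $y$ and $y'$ come from a single element of $F_{V''}$.

Let $C$ be the quotient of $\coprod_UF_U$ by this equivalence relation. It does not identify distinct elements of a single $F_U$, so we may regard the $F_U$ as subsets of $C$. Then
\[
F_U\cap F_{U'}=F_{U\wedge U'}\,,
\]
and this set is open in both $F_U$ and $F_{U'}$, and inherits the same order from each. Put $r\leqslant r'$ in $C$ if this holds in some $F_U$. Each $F_U$ is then upward closed in $C$ and retains its own order. So $C$ is a poset, and a chain starting in $F_U$ has the same join in $C$ as in $F_U$. If this join lies in $F_{U'}$, then so does a member of the chain, since $F_U\cap F_{U'}$ is open in $F_U$. Thus $C$ is a predomain and the $F_U$ form an open cover of it.

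Finally, put $r\coh r'$ if some $F_U$ contains both points. This makes $C$ a coherence predomain in which each $F_U$ is an open clique. The main point is that there are no other open cliques.

\begin{Lemma}\label{lem:cliques}
The assignment $U\mapsto F_U$ is an order-isomorphism from the admissible sets to the open cliques of $C$.
\end{Lemma}
\begin{proof}
We first note that, for admissible $U,V$ and $p\in V$,
\begin{equation}\label{eq:dagger}
q_V(p)\in F_U\implies p\in U\,,
\end{equation}
since the inverse image of $F_V\cap F_U$ under $q_V$ is $V\wedge U$. It follows that $F_V\subseteq F_U$ if and only if $V\subseteq U$.

Now let $W$ be an open clique. Each $W\cap F_U$ is open in $F_U$, so is $F_{V_U}$ for some admissible $V_U\subseteq U$. We claim that $V=\bigcup_UV_U$ is admissible. Given a constraint, we have $p\in V$ just when some $p_i\in V$, because this holds for each $V_U$. Suppose that $p_i\in V_U$ and $p_j\in V_{U'}$. The points $q_{V_U}(p_i)$ and $q_{V_{U'}}(p_j)$ lie in $W$, so are coherent, and so lie in a common $F_{U''}$. By~\eqref{eq:dagger}, both $p_i$ and $p_j$ lie in $U''$, whence $i=j$. This proves the claim.

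Each $F_{V_U}$ is contained in $F_V$, so that $W$ is an open subset of $F_V$. Its inverse image under $q_V$ is $\bigcup_UV_U=V$, and so $W=F_V$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{Prop}\label{prop:present}
There is a natural isomorphism $\Sol\cong Q_C$.
\end{Prop}
\begin{proof}
Given a solution $\varphi$, choose an admissible $U$ containing its support. Take the map $F_U\to X$ of Lemma~\ref{lem:local}, and extend it by $\bot$ to $C$. By Lemma~\ref{lem:open}, the result is the same as for $U=\supp\varphi$, so does not depend on $U$. This gives a natural map $\Sol(X)\to Q_C(X)$. For each $U$, it restricts to an order-isomorphism between the solutions with support in $U$ and the maps with support in $F_U$. Moreover, it sends a solution with support exactly $U$ to a map with support exactly $F_U$. By Lemma~\ref{lem:cliques} it is therefore a bijection. It is an order-isomorphism, since on either side two comparable elements are supported in the support of the larger.
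\end{proof}

\subsection{The run space of a theory}

\begin{Defn}[Run space]
The \emph{run space} $C_\sT$ of a continuous theory $\sT$ is the coherence predomain obtained as above from $P=M$ and the constraints $\bigl(t(u),(t|_au_a)_{a\in A}\bigr)$, for $t\in T(A)$ and $u\in M^A$. The \emph{runs} of $t\in T(A)$ form the set
\[
\rho(t)=\{\,(q_U(t|_a),a):a\in A\text{, and }U\text{ is admissible with }t|_a\in U\,\}\,.
\]
\end{Defn}

\begin{Thm}\label{thm:cosem}
For each continuous theory $\sT$, the run space $C=C_\sT$ is an object space with $\Cosem(\sT)\cong\sQ_C$. Thus the $\sT$-comodels are the $\sQ_C$-coalgebras, and their $A$-ary natural operations are the $A$-labelled anticliques of $C$. The counit $\sT\to\Costr(\Cosem(\sT))\cong\sT_C$ is $t\mapsto\rho(t)$.
\end{Thm}
\begin{proof}
The solutions are the behaviours of Definition~\ref{def:behaviour}, so $Q_\sT\cong Q_C$ by Proposition~\ref{prop:present}. Transporting the comonad structure makes $C$ an object space by Proposition~\ref{prop:obj}. The second sentence follows from Proposition~\ref{prop:cofree} and the description of $\sT_C$. The counit sends $t$ to the operation $\dbr t$, which corresponds to the transformation $\varphi\mapsto(\varphi(t|_a))_{a\in A}$ from $Q_\sT$ to $A\cdot\id$. The element $g_{F_U}$ corresponds to the extension of $q_U$ by $\bot$. Evaluating at these elements, as in Proposition~\ref{prop:anticlique}, gives $\rho(t)$.
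\end{proof}

In particular, $\dbr t\leqslant\dbr{t'}$ holds in every comodel if and only if $\rho(t)\leqslant\rho(t')$. For equational theories, the order on runs disappears.

\begin{Cor}
If $\sT$ is presented by equations, then $C_\sT$ is discrete, and so is a coherence space in Girard's sense.
\end{Cor}
\begin{proof}
Let $\sT_0$ be the ordinary monad presented by the same operations and equations, with $\bot$ treated as a constant. There is only one map $S\to\emptyset\cdot S$, so the $\sT$-comodels are the comodels of $\sT_0$ in $\Dom$. The proofs of Lemma~\ref{lem:action} and Proposition~\ref{prop:cofree} apply with the discrete monoid $T_0(1)$ in place of $M$. So $Q_\sT$ is also the functor of solutions for a class of constraints on a discrete predomain. In that presentation each $F_U$ is discrete, and hence so is $C$. We conclude by Remark~\ref{rk:unique}.
\end{proof}

\section{Idempotency and the costructure functor}
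\label{sec:idem}

We have seen that cosemantics takes its values in coherence comonads. We now show that each of these is a fixpoint. The reason is that a coherence theory has an operation which reports which run of a given command took place.

\begin{Prop}\label{prop:fix}
For each object space $C$, the unit $\sQ_C\to\Cosem(\sT_C)$ is invertible.
\end{Prop}
\begin{proof}
Write $\sT=\sT_C$, so that $M=\Ac_C(1)$. By Proposition~\ref{prop:adj}, the unit $\eta\colon Q_C(X)\to Q_\sT(X)$ is given by $\eta(\psi)(m)=\spn{m,\psi}$. For a behaviour $\varphi$, define $\theta(\varphi)(r)=\varphi(\{r\})$. This is continuous in $r$, since $\spn{\{r\},\psi}=\psi(r)$ and so $r\mapsto\{r\}$ is continuous by Proposition~\ref{prop:anticlique}.

If $r$ and $r'$ are incoherent, then $t=\{(r,0),(r',1)\}$ lies in $T(2)$, with $t|_0=\{r\}$ and $t|_1=\{r'\}$. By exclusivity, $r$ and $r'$ are not both in the support of $\theta(\varphi)$. So $\theta$ is a monotone map $Q_\sT(X)\to Q_C(X)$, and clearly $\theta\eta=1$.

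Given an anticlique $m$, label each of its points by itself to obtain $t=\{(r,r):r\in m\}\in T(m)$. Then $t|_r=\{r\}$ and $t(\lambda r.\,1)=m$. So for any behaviour $\varphi$,
\[
\textstyle\varphi(m)=\sum_{r\in m}\varphi(\{r\})=\spn{m,\theta(\varphi)}\,,
\]
which says that $\eta\theta=1$.
\end{proof}

Recall that an adjunction is \emph{idempotent} if its unit is invertible at every value of the right adjoint. In this case the fixpoints on the two sides are the essential images of the two adjoints, the adjunction restricts to an equivalence between them, and they are respectively reflective and coreflective; see~\cite[\S7.1]{Garner}.

\begin{Thm}\label{thm:idem}
The adjunction~\eqref{eq:adj} is idempotent. Its fixpoints are the coherence comonads and the coherence theories. The functors
\[
\sQ_{(\thg)}\colon\Obj\to\Cmd(\Dom)\qquad\text{and}\qquad\sT_{(\thg)}\colon\Obj^\op\to\Thy
\]
are full and faithful with reflective image, and the reflection of a theory $\sT$ is $\rho\colon\sT\to\sT_{C_\sT}$.
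\end{Thm}
\begin{proof}
Each $\Cosem(\sT)$ is a coherence comonad by Theorem~\ref{thm:cosem}, and each coherence comonad is a fixpoint by Proposition~\ref{prop:fix}. So the adjunction is idempotent, and its fixpoints in $\Cmd(\Dom)$ are exactly the coherence comonads. The fixpoints in $\Thy$ are the images of these under $\Costr$, which are the coherence theories. The functor $\sQ_{(\thg)}$ is full and faithful by Propositions~\ref{prop:linear} and~\ref{prop:obj}, and hence so is $\sT_{(\thg)}=\Costr\circ\sQ_{(\thg)}$. The remaining claims follow from idempotency and Theorem~\ref{thm:cosem}.
\end{proof}

This also calculates costructure, since each of its values is a fixpoint.

\begin{Cor}
For every comonad $\sQ$ on $\Dom$, the natural operations on $\sQ$-coalgebras are the labelled anticliques of an object space, namely the run space of $\sQ^\ast$. \qed
\end{Cor}

\begin{Rk}\label{rk:oracle}
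We can now say exactly which oracles exist. An operation $\gamma\in T_C(A)$ always terminates and leaves the state unchanged just when $\gamma(\lambda a.\,1)=1$, that is, when its underlying anticlique is $I$. So such operations are the functions $I\to A$. In the next section $I$ will be a single point, so that they are all constant.

This is not always so. Consider a store with infinitely many cells, subject to the usual equations. These force each read to terminate and to leave the state unchanged. Every proper state then has well-defined contents, and any function of the entire contents is a natural operation.
\end{Rk}

\section{Examples and applications: definability}
\label{sec:examples}

We call a natural operation on $\sT$-comodels \emph{definable} if it is $\rho(t)$ for some $t\in T(A)$. For a presented theory, $\rho\colon T(A)\to T_C(A)$ is a strict continuous homomorphism which preserves variables. If it has a section $d$ with the same properties, then $d\rho=1$ by freeness of $T(A)$, and so $\sT$ is a fixpoint.

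\subsection{Commuting operations}
Let $G$ be a graph without loops whose vertices are the operations of a signature $\Sigma$. Let $\sT_G$ be presented by the equations
\[
\sigma(\lambda i.\,\tau(\lambda j.\,x_{ij}))=\tau(\lambda j.\,\sigma(\lambda i.\,x_{ij}))
\]
for adjacent $\sigma$ and $\tau$. For example, several independent input streams are described by a complete graph.

We call the symbols $\sigma_i$, for $i\in|\sigma|$, the \emph{$\sigma$-letters}. Let $C$ be the monoid generated by all the letters, subject to $\sigma_i\tau_j=\tau_j\sigma_i$ for adjacent $\sigma$ and $\tau$. Declare two elements \emph{incoherent} if they can be written as $w\sigma_iv$ and $w\sigma_jv'$ with $i\ne j$. No element is incoherent with itself, since the sequence of $\sigma$-letters in a word is unchanged by the relations.

\begin{Lemma}\label{lem:traces}
The run space of $\sT_G$ is the discrete coherence predomain $C$, with $I=\{1\}$ and with the product of the monoid.
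\end{Lemma}
\begin{proof}
Let $\sigma_i$ act on a comodel as the $i$th component of $\dbr\sigma$. Then a comodel is a right action of $C$ by strict continuous maps in which each family $(s\cdot\sigma_i)_i$ is exclusive. As in Proposition~\ref{prop:cofree}, the cofree comodel on $X$ consists of those $\varphi\colon C\to X$ for which each family $(\varphi(w\sigma_i\thg))_i$ is exclusive, with the action by translation. This condition says that $\supp\varphi$ is a clique.
\end{proof}

\begin{Thm}\label{thm:triangle}
Let $G$ be a graph on a signature $\Sigma$.
\begin{enumerate}[(i)]
\item If $G$ has no triangle, then every natural operation on $\sT_G$-comodels is denoted by a $\Sigma$-tree, and so is definable.
\item If $G$ has a triangle whose vertices have arity at least two, then some natural operation is not definable.
\item The free strict theory on $\Sigma$ is a fixpoint.
\end{enumerate}
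\end{Thm}
\begin{proof}
For $r\in C$, let $\first(r)$ be the set of those $\sigma$ such that $r=\sigma_iv$ for some $i$ and $v$. Distinct members of $\first(r)$ are adjacent, since the relations preserve the relative order of the letters of non-adjacent operations. If $r=w\sigma_iv$ and $r'=w\sigma_jv'$ are incoherent, then $\first(r)$ and $\first(r')$ meet, as both contain the operation which begins $w\sigma_i$.

Deleting the first $\sigma$-letter of a word is a well-defined operation on $C$, which sends $\sigma_iv$ to $v$. We use it to show that if $\sigma_iv$ and $\sigma_iv'$ are incoherent, then so are $v$ and $v'$. Write $\sigma_iv=w\tau_jx$ and $\sigma_iv'=w\tau_kx'$ with $j\neq k$. If $w$ contains a $\sigma$-letter, then the deletion takes place within $w$ in both words. If not, then $\tau\ne\sigma$, as otherwise $j=i=k$; so the deletion takes place within $x$ and $x'$. In either case, the resulting words show that $v$ and $v'$ are incoherent.

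For (i), let $\gamma\in\Ac_C(A)$. We define a tree $d(\gamma)$ corecursively. If $\gamma$ is empty, it is $\bot$. If $\gamma$ contains some $(1,a)$, then it contains nothing else, since $1$ is coherent with everything, and $d(\gamma)$ is the variable $a$. Otherwise, the sets $\first(r)$ for $(r,a)\in\gamma$ are vertices or edges of $G$, and meet pairwise. As $G$ has no triangle, they have a common element $\sigma$. By the last paragraph, each
\[
\gamma_i=\{(v,a):(\sigma_iv,a)\in\gamma\}
\]
is a labelled anticlique, and $\gamma=\sigma(\lambda i.\,\gamma_i)$ by~\eqref{eq:subst}. Put $d(\gamma)=\sigma(\lambda i.\,d(\gamma_i))$. By induction on $n$, the truncation of $d(\gamma)$ at depth $n$ denotes the set of elements of $\gamma$ of length less than $n$. So $d(\gamma)$ denotes $\gamma$.

For (ii), let $\sigma,\tau,\upsilon$ form a triangle, and let $0,1$ name two distinct elements of each arity. The set
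\[
\gamma=\{\sigma_0\tau_1,\ \tau_0\upsilon_1,\ \upsilon_0\sigma_1\}
\]
is an anticlique, and no operation lies in $\first(r)$ for all $r\in\gamma$. So $\gamma$ is not $\bot$, not the variable, and not in the image of any operation of $\Sigma$. Since $\gamma$ is finite and the order is inclusion, any chain with join $\gamma$ contains $\gamma$. Thus $\Ac_C(1)\setminus\{\gamma\}$ contains $\bot$ and the variable, and is closed under operations and joins of chains. It therefore contains the image of $\rho$.

For (iii), take $G$ to have no edges. The equations $\sigma(\lambda i.\,\bot)=\bot$ hold in every comodel, so the free strict theory has the same run space as $\sT_G$. Now $C$ is a free monoid, and $d(\gamma)$ is the tree whose paths to variables are the elements of $\gamma$, with $\bot$ on all other branches. So $d$ is strict and continuous, and preserves variables. We have $d(\sigma(\lambda i.\,\gamma_i))=\sigma(\lambda i.\,d(\gamma_i))$ as trees, unless all the $\gamma_i$ are empty, in which case both sides denote $\bot$ by strictness. So $d$ gives a section of $\rho$ of the required kind.
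\end{proof}

Thus the natural operations on two independent input streams are exactly the recursive programs, while on three streams there are others. The operation in (ii) is Berry's function~\cite{Berry}: each of its runs reads only two streams, but no stream can safely be read first.

\subsection{The lazy stack}
In our last example, the order on runs is non-trivial. For words $x,y\in V^\ast$, write $[x,y]$ for the instruction ``replace the prefix $x$ of the stack by $y$''. Let $C$ be the set of these instructions, ordered by $[xz,yz]\leqslant[x,y]$. Each element has only finitely many elements above it, so that chains stabilise and all upward closed sets are open. Declare $[x,y]$ and $[x',y']$ coherent if one of $x,x'$ is a prefix of the other. This makes $C$ a coherence predomain.

With a least element $0$ adjoined, $C$ is the polycyclic monoid under its natural order. As an ordered monoid with least element a zero, it is presented by the generators $r_v=[v,\epsilon]$ and $u_v=[\epsilon,v]$ and the relations
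\[
u_vr_v=1\,,\qquad u_vr_w=0\ \ (v\ne w)\,,\qquad r_vu_v\leqslant1\,.
\]

\begin{Thm}\label{thm:stack}
The theory of a lazy $V$-valued stack has run space $C$, and is a fixpoint.
\end{Thm}
\begin{proof}
By the presentation just given, a comodel is a monotone action of $C\cup\{0\}$ by strict continuous maps, in which $0$ acts as $\bot$ and each family $(s\cdot r_v)_v$ is exclusive. So the cofree comodel on $X$ consists of the monotone $\varphi\colon C\to X$ for which each family $(\varphi(mr_v\thg))_v$ is exclusive, where $\varphi(0)=\bot$. If $m=[x,y]$ with $y\neq\epsilon$, this is automatic, as $mr_v=0$ for all but one $v$. If $m=[x,\epsilon]$, then the non-zero elements $mr_vn$ are those of the form $[xvz,y]$. So the condition says that $\supp\varphi$ is a clique. Thus $C$ is the run space, with $I=\{1\}$ and the product of the monoid, where $0$ is read as the empty anticlique.

A labelled anticlique $\gamma$ is a prefix-free set of words $x$, each with a word $y$ and a label $a$. We define a tree $d(\gamma)$ as follows. If $\gamma$ is empty, it is $\bot$. If $\gamma=\{([\epsilon,y],a)\}$, it pushes $y$ and returns $a$. Otherwise, it is $\rd(\lambda v.\,d(\gamma_v))$, where $\gamma_v=\{([x,y],a):([vx,y],a)\in\gamma\}$. This construction takes increasing unions to joins. Say that $\gamma$ has \emph{height at most $n$} if all of its words $x$ have length less than $n$. For such $\gamma$, induction on $n$ gives $\rho(d(\gamma))=\gamma$, and the general case follows by taking unions.

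Now regard $d$ as a map into $T(A)$. It preserves $\bot$ and the variables. In $\sT$ we have $\rd(\lambda v.\,\bot)\leqslant\rd(\lambda v.\,\unrd_v(\bot))\leqslant\bot$, and so also $\unrd_v(\bot)=\unrd_v(\rd(\lambda w.\,\bot))=\bot$. It follows that $d$ preserves $\rd$. It also preserves $\unrd_v$. This is immediate in the first two cases of the definition. In the third, we have $\unrd_v(\gamma)=\gamma_v$, while $\unrd_v(d(\gamma))=d(\gamma_v)$ by the first axiom.

To see that $d$ is monotone, it is enough to show that $d(\gamma)\leqslant d(\gamma')$ when $\gamma\leqslant\gamma'$ and $\gamma$ has height at most $n$. We use induction on $n$. The empty case is trivial, and if $\gamma=\{([\epsilon,y],a)\}$ then $\gamma'=\gamma$. Otherwise $\gamma_v=\unrd_v(\gamma)\leqslant\unrd_v(\gamma')$, and so by induction and the second axiom,
\[
d(\gamma)=\rd(\lambda v.\,d(\gamma_v))\leqslant\rd(\lambda v.\,\unrd_v(d(\gamma')))\leqslant d(\gamma')\,.
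\]
Finally, let $(\gamma^k)$ be a chain with join $\gamma$. Evaluating at the elements $g_U$, and using that chains in $C$ stabilise, we see that the sets $\gamma\cap\gamma^k$ increase with union $\gamma$. So $d(\gamma)=\bigvee_kd(\gamma\cap\gamma^k)\leqslant\bigvee_kd(\gamma^k)$, and $d$ is continuous. It is therefore a section of $\rho$ of the required kind.
\end{proof}

\section{Non-discrete arities}
\label{sec:arities}

One may also allow predomains as arities. A theory is then a monad enriched over predomains, with each $T(A)$ a domain and $\bot(u)=\bot$, and we substitute only continuous families $u$. Comodels are defined as before, with $A\cdot S=(A\times(S\setminus\{\bot\}))_\bot$. The natural operations on $\sT$-comodels give a theory $\sT'$, and every $\sT$-comodel has a \emph{canonical} $\sT'$-comodel structure. Idempotency would require every $\sT'$-comodel to be canonical. We conclude by showing that this can fail.

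Let $K$ be the four-element poset with two minimal and two maximal elements, each minimal element lying below each maximal one. A monotone map $K\to K$ which is comparable with the identity is equal to it. Indeed, if $f\leqslant1$, then $f$ fixes both minimal elements, and so must fix the maximal ones; the other case is dual. Let $L$ be $K$ with a new least element $0$.

Let $\sT$ be presented, in the sense of~\cite{KellyPower}, by an operation $\get$ of arity $L$ and a monotone family of commands $(w_k)_{k\in K}$, subject to $\get(\lambda p.\,x)=x$ and
\[
\get(\lambda p.\ \text{if }p=0\text{ then }w_k\text{ else }w_l)=w_l\qquad\text{for }k\leqslant l\,.
\]
A comodel is a domain $S$ with a continuous map $\pi\colon S\setminus\{\bot\}\to L$ and a monotone family of strict continuous endomaps $w_k$, such that $s\cdot w_k$ does not depend on $k$ when $\pi(s)=0$. Every state lies in a subcomodel of at most the cardinality of the continuum, so each $T'(A)$ is a set.

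\begin{Prop}\label{prop:counter}
For this theory $\sT$, there is a $\sT'$-comodel which is not canonical.
\end{Prop}
\begin{proof}
Define a unary operation $\kappa$ by $s\cdot\kappa=s\cdot w_{\pi(s)}$ if $\pi(s)\in K$, and $s\cdot\kappa=s\cdot w_k$, for any $k$, if $\pi(s)=0$. This is continuous and natural, so $\kappa\in T'(1)$. In a canonical comodel, $\kappa$ agrees with $w_k$ on the states with $\pi(s)=0$. We construct a $\sT'$-comodel in which it does not.

Let $N$ be the $\sT$-comodel whose proper states form a disjoint union of two posets. The first is $L$, whose elements we call \emph{blank}. The second is $K\times K$ with a new least element $\bullet$, whose elements we call \emph{written}. The map $\pi$ is the identity on blank states, is the first projection on $K\times K$, and sends $\bullet$ to $0$. The command $w_k$ sends a proper state $s$ to $(\pi(s),k)$ if $\pi(s)\in K$, and to $\bullet$ if $\pi(s)=0$.

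Call $\gamma\in T'(A)$ \emph{live} if it does not diverge at the blank state $0$. By monotonicity, it then sends each blank state $p$ to some $(a_p,n_p)$ with $n_p\neq\bot$. Each fibre of $\pi$, together with $\bot$, is a subcomodel, so $\pi(n_p)=p$ by naturality. As $L$ is connected, there are two cases. Either $n_p=p$ for all $p$, and we say that $\gamma$ has type $\mathsf{blank}$. Or else all the $n_p$ are written, and $n_p=(p,f(p))$ for $p\in K$, where $f\colon K\to K$ is monotone. We then say that $\gamma$ has type $\mathsf{id}$ if $f$ is the identity, and type $\mathsf{other}$ if it is not. By the stated property of $K$:
\begin{equation}\label{eq:type}
\text{live operations which are comparable on the blank states have the same type.}
\end{equation}

For each written state $n$ over $p$, the subcomodel over $p$ has an endomorphism which sends $p$ to $n$ and fixes the written states. So by naturality, $\gamma$ diverges at $n$ just when it diverges at $p$, and otherwise returns the same value at both. Moreover, a live $\gamma$ leaves $n$ unchanged if it has type $\mathsf{blank}$, and otherwise moves it to $n_p$.

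Now let $E=\{\mathsf{id},\mathsf{other}\}_\bot$. For $e\ne\bot$, put
\[
\dbr\gamma(e)=\begin{cases}\bot&\text{if $\gamma$ is not live;}\\(a_0,e)&\text{if $\gamma$ has type $\mathsf{blank}$;}\\(a_0,e')&\text{if $\gamma$ has type $e'\ne\mathsf{blank}$.}\end{cases}
\]
This is strict and continuous in $\gamma$ by~\eqref{eq:type}, and it is correct on variables. For the substitution axiom, consider $t(u)$. If $t$ is not live, then neither is $t(u)$. Otherwise, let $a_p$ be the values returned by $t$, and put $v=u_{a_0}$. By the last paragraph, $t(u)$ is live just when $v$ is, and they then return the same value at $0$. In this case, since $v\leqslant u_{a_p}$ for all $p$, the operation $t(\lambda a.\,v)$ lies below $t(u)$ on the blank states. So the two have the same type by~\eqref{eq:type}. By the last paragraph again, this is the type of $t$ if $v$ has type $\mathsf{blank}$, and the type of $v$ otherwise. Thus $\dbr{t(u)}(e)$ is obtained by applying $\dbr v$ to the state produced by $\dbr t(e)$, as required.

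So $E$ is a $\sT'$-comodel. In it, $\get$ returns $0$ at both proper states, and each $w_k$ sends them to $\mathsf{other}$. But $\kappa$ sends them to $\mathsf{id}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berry}
{\sc Berry, G.} Stable models of typed $\lambda$-calculi. In {\em Automata, Languages and Programming} (1978), vol.~62 of {\em Lecture Notes in Computer Science}, Springer, pp.~72--89.

\bibitem{Garner}
{\sc Garner, R.} The costructure--cosemantics adjunction for comodels for computational effects. {\em Mathematical Structures in Computer Science 32} (2022). Section numbers refer to arXiv:2011.14520.

\bibitem{GRW}
{\sc Garner, R., Renata, A., and Wu, N.} Stone duality for monads. In {\em Proceedings of MFPS 2026}, vol.~6 of {\em Electronic Notes in Theoretical Informatics and Computer Science}. arXiv:2603.25710.

\bibitem{Girard}
{\sc Girard, J.-Y.} Linear logic. {\em Theoretical Computer Science 50} (1987), 1--102.

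\bibitem{ADJ}
{\sc Goguen, J.~A., Thatcher, J.~W., Wagner, E.~G., and Wright, J.~B.} Initial algebra semantics and continuous algebras. {\em Journal of the ACM 24} (1977), 68--95.

\bibitem{HPP}
{\sc Hyland, M., Plotkin, G., and Power, J.} Combining effects: sum and tensor. {\em Theoretical Computer Science 357} (2006), 70--99.

\bibitem{HylandPower}
{\sc Hyland, M., and Power, J.} Discrete Lawvere theories and computational effects. {\em Theoretical Computer Science 366} (2006), 144--162.

\bibitem{KRU}
{\sc Katsumata, S., Rivas, E., and Uustalu, T.} Interaction laws of monads and comonads. In {\em Proceedings of LICS 2020}, ACM. arXiv:1912.13477.

\bibitem{KellyPower}
{\sc Kelly, G.~M., and Power, A.~J.} Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads. {\em Journal of Pure and Applied Algebra 89} (1993), 163--179.

\bibitem{MRU}
{\sc McDermott, D., Rivas, E., and Uustalu, T.} Sweedler theory of monads. In {\em Foundations of Software Science and Computation Structures} (2022), {\em Lecture Notes in Computer Science}, Springer.

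\bibitem{MogelbergStaton}
{\sc M{\o}gelberg, R.~E., and Staton, S.} Linear usage of state. {\em Logical Methods in Computer Science 10}, 1 (2014).

\bibitem{Moggi}
{\sc Moggi, E.} Notions of computation and monads. {\em Information and Computation 93} (1991), 55--92.

\bibitem{OHearnReynolds}
{\sc O'Hearn, P.~W., and Reynolds, J.~C.} From Algol to polymorphic linear lambda-calculus. {\em Journal of the ACM 47} (2000), 167--223.

\bibitem{Layered}
{\sc Oliveira Vale, A., Melli\`es, P.-A., Shao, Z., Koenig, J., and Stefanesco, L.} Layered and object-based game semantics. {\em Proceedings of the ACM on Programming Languages 6}, POPL (2022).

\bibitem{PlotkinPower}
{\sc Plotkin, G., and Power, J.} Notions of computation determine monads. In {\em Foundations of Software Science and Computation Structures} (2002), vol.~2303 of {\em Lecture Notes in Computer Science}, Springer, pp.~342--356.

\bibitem{PowerShkaravska}
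{\sc Power, J., and Shkaravska, O.} From comodels to coalgebras: state and arrays. {\em Electronic Notes in Theoretical Computer Science 106} (2004), 297--314.

\bibitem{ReddyLLMS}
{\sc Reddy, U.~S.} A linear logic model of state. Unpublished manuscript, 1993.

\bibitem{Reddy}
{\sc Reddy, U.~S.} Global state considered unnecessary: an introduction to object-based semantics. {\em Lisp and Symbolic Computation 9} (1996), 7--76.

\bibitem{Retore}
{\sc Retor\'e, C.} Pomset logic: a non-commutative extension of classical linear logic. In {\em Typed Lambda Calculi and Applications} (1997), vol.~1210 of {\em Lecture Notes in Computer Science}, Springer, pp.~300--318.

\end{thebibliography}
\end{document}
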